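# Exact solution of the restricted Euler equation in every dimension, and sharp thresholds for the restricted Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the matrix restricted Euler equation in every dimension $n\ge3$ by one quadrature. This gives the exact lifespan and leading asymptotics of every solution, and a necessary and sufficient condition for the full velocity gradient to stay bounded. Every solution without real eigenvalues is periodic. We then reduce the restricted Euler–Poisson system to this flow. For repulsive forcing we determine its critical threshold completely, for all $n\ge3$ with positive background and for $n=3$ with zero background.

## 1. Introduction and results

Throughout, $n\ge3$, matrices are real $n\times n$, and $X^\circ=X-\frac1n(\operatorname{tr}X)I$. The restricted Euler equation for the velocity gradient along a particle path is
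$$\dot M+M^2=\tfrac1n(\operatorname{tr}M^2)I,\qquad M(0)=A,\quad \operatorname{tr}A=0. \tag{RE}$$
Its compressible counterpart, the restricted Euler–Poisson system, is
$$\dot M+M^2=\tfrac kn(\rho-c_b)I,\qquad \dot\rho+\rho\operatorname{tr}M=0,\qquad M(0)=A,\quad\rho(0)=\rho_0>0. \tag{REP}$$
Here $A$ has arbitrary trace, $k>0$, and $c_b\ge0$ is the background. As in the works below, regularity and blow-up refer to these ordinary differential equations. We write $T\in(0,\infty]$ for the forward lifespan.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$ and $\chi(z)=\det(A-zI)$. Let $\mu$ be the least *real* eigenvalue, with $\mu=+\infty$ if there is none. Then $\chi>0$ on $(-\infty,\mu)$. If $\mu<\infty$, we use the following notation:

- $m$ is the algebraic multiplicity of $\mu$, and $P$ is its spectral projection;
- $\ell$ is the size of its largest Jordan block;
- $D=\prod_{\lambda_j\ne\mu}(\lambda_j-\mu)>0$ and $\gamma=D^{2/n}$.

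### Previous results

For $n=3$, blow-up in (RE) goes back to Vieillefosse [V], and Cantwell [C] solved the matrix equation by elliptic functions. Liu and Tadmor [LT1] introduced the eigenvalue system
$$\dot\lambda_i+\lambda_i^2=\frac1n\sum_j\lambda_j^2 \tag{1}$$
and found invariants and blow-up data for all $n$.

Liu, Tadmor and Wei [LTW] proved that, for $n=4$, the solution of (1) is bounded exactly for the following initial spectra:

- $(a\pm ib,\,-a\pm ic)$ with $bc\ne0$;
- $(a\pm ib,\,-a,-a)$ with $b\neq0$;
- $(a\pm b,\,-a,-a)$ with $|b|\le2a$.

Wei [W] extended the study of (1) to all dimensions. He identified subcritical and supercritical spectra, indicating generic blow-up for odd $n$ and a rich set of global solutions for even $n$.

For (REP), the complete threshold is known for $n=2$ [LT2]. Lee and Liu [LL] obtained one-sided thresholds in the repulsive case. The strongest result I know for $n\ge3$ and $c_b>0$ is due to Liu and Shin [LS, Theorems 1–3]. If all eigenvalues of $A$ are real, they show that blow-up *requires* either $m<n/2$, or $n=4$, $m=2$ and $k\rho_0\le D$.

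### Main theorems

**Theorem 1.** Let $A\neq0$ be trace-free, and put
$$\Theta=\int_{-\infty}^{\mu}\chi(x)^{-2/n}\,dx\in(0,\infty].$$
For $0<t<\Theta$ the solution of (RE) is
$$M(t)=-\chi(z)^{2/n}\big[(A-zI)^{-1}\big]^\circ,\qquad\text{where}\quad t=\int_{-\infty}^{z}\chi(x)^{-2/n}\,dx. \tag{2}$$

**(a)** If $A$ has no real eigenvalue, then $M$ is global and $\Theta$-periodic. The period $\Theta$ is minimal unless $A^2$ is scalar, in which case $M$ is constant.

**(b)** If $A$ has a real eigenvalue, then $T=\Theta$, and $T<\infty$ if and only if $m<n/2$. The matrix $W=(-1)^\ell[(A-\mu I)^{\ell-1}P]^\circ$ is nonzero. With $\alpha=2m/n$, as $t\uparrow T$,
$$M(t)=\big(W+o(1)\big)\cdot\begin{cases}
\gamma\,[\gamma(1-\alpha)(T-t)]^{-\frac{n\ell-2m}{n-2m}}, & m<n/2,\\[2pt]
\gamma\,(Ce^{\gamma t})^{\ell-1}\quad\text{for some }C>0, & m=n/2,\\[2pt]
\gamma\,[\gamma(\alpha-1)t]^{\frac{n\ell-2m}{2m-n}}, & m>n/2.
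\end{cases}$$

**(c)** The eigenvalues of every global solution are bounded on $[0,\infty)$. The matrix $M$ is global and bounded on $[0,\infty)$ if and only if one of the following holds: $A$ has no real eigenvalue; $m\ge n/2$ and $\ell=1$; or $A^2=0$.

**Theorem 2.** Let $c_b>0$ and let $A$ be any real matrix. The solution of (REP) blows up in finite time if and only if $A$ has a real eigenvalue and either

1. $m<n/2$, or
2. $n=4$, $m=2$ and $k\rho_0\le D$.

Thus four is the only dimension $n\geq3$ in which this threshold depends on the density or on the strength of the force.

**Theorem 3.** Let $n=3$ and $c_b=0$, and let $A$ have eigenvalues $\mu,\lambda_2,\lambda_3$, the last two possibly non-real. The solution of (REP) is global if and only if
$$\mu+\frac{k\rho_0}{3}\int_0^\infty\frac{ds}{(1+(\lambda_2-\mu)s)(1+(\lambda_3-\mu)s)}\ \ge\ 0. \tag{3}$$
The integral may be $+\infty$. For $\mu<\lambda_2<\lambda_3$ it equals $\frac1{\lambda_3-\lambda_2}\log\frac{\lambda_3-\mu}{\lambda_2-\mu}$.

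### What is new

For $n=4$, the condition "no real eigenvalue, or $m\ge2$" is exactly the list of [LTW]. I have not had access to the full text of [W], so I claim no priority for the bare alternative between blow-up and global existence for (1). To my knowledge, the following are new.

- The solution formula and exact lifespan in all dimensions.
- Periodicity, with the minimal period, in every even dimension.
- The classification and rates for the full gradient, which (1) cannot detect.
- The converse of the Liu–Shin theorem, and the extension of both directions to arbitrary spectra.
- The sharp three-dimensional threshold (3).

The gradient and its spectrum can behave quite differently. For $n=4$,
$$M(t)=\begin{pmatrix}-1&e^{2t}\\0&-1\end{pmatrix}\oplus I_2$$
solves (RE). Its spectrum is constant and belongs to the list of [LTW], but its vorticity grows exponentially. For $n=5$ and $m=\ell=2$, the eigenvalues blow up like $(T-t)^{-1}$, while the gradient blows up like $(T-t)^{-6}$.

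The substitution $M=\dot XX^{-1}$ used below is classical, and its scalar version is used in [LS]. Section 4 uses the Ermakov–Pinney substitution and a monotonicity argument of Sonin–Pólya type.

## 2. Proof of Theorem 1

### A planar Hamiltonian system

This subsection also applies to $A=0$. Consider the binary form $F(p,q)=\det(pI+qA)$ and the system
$$\dot p=-\tfrac1nF_q,\qquad \dot q=\tfrac1nF_p,\qquad (p,q)(0)=(1,0). \tag{4}$$
Along its solution $F=1$. Euler's identity $pF_p+qF_q=nF$ then gives
$$p\dot q-q\dot p=1. \tag{5}$$
Also $\dot p(0)=-\frac1n\operatorname{tr}A=0$ and $\dot q(0)=1$.

Differentiating (5) gives $p\ddot q=q\ddot p$. Since $(p,q)\ne(0,0)$, there is a scalar function $Q(t)$ with
$$\ddot p=Qp,\qquad \ddot q=Qq. \tag{6}$$
Set $X=pI+qA$ and $M=\dot XX^{-1}$. From $\ddot X=QX$ we get $\dot M+M^2=QI$. From $\det X=1$ we get $\operatorname{tr}M=0$, so $Q=\frac1n\operatorname{tr}M^2$. Since $M(0)=A$, this $M$ is the solution of (RE).

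Now consider the arc
$$(p,q)=\chi(z)^{-1/n}(-z,1),\qquad -\infty<z<\mu. \tag{7}$$
It lies on $\{F=1\}$ and tends to $(1,0)$ as $z\to-\infty$. Along it,
$$p\,dq-q\,dp=q^2\,dz=\chi^{-2/n}\,dz.$$
Parametrized by the time $t$ in (2), the arc therefore satisfies (5) and $F_p\dot p+F_q\dot q=0$. These two linear equations determine $(\dot p,\dot q)$ uniquely, because $pF_p+qF_q=n$. So the arc is the solution of (4).

On the arc, $X=q(A-zI)$ and $\dot z=\chi^{2/n}$. Hence
$$M=(\dot q/q)I-\chi^{2/n}(A-zI)^{-1}.$$
Taking trace-free parts proves (2).

### No real eigenvalue

Here $n$ is even and $\Theta<\infty$. As $z\to+\infty$, the arc (7) tends to $(-1,0)$. The vector field in (4) is odd, so $(p,q)(t+\Theta)=-(p,q)(t)$. Thus $M$ is global and $\Theta$-periodic.

Suppose $M(t)=A$ for some $0<t<\Theta$. Multiplying (2) by $A-zI$ shows that $A$ is annihilated by a real monic quadratic. This quadratic is irreducible, since $A$ has no real eigenvalue. Its roots $\lambda,\bar\lambda$ occur with equal multiplicity in $A$, so $\operatorname{tr}A=0$ forces $\operatorname{Re}\lambda=0$. Therefore $A^2$ is scalar. Conversely, if $A^2$ is scalar then $A$ is an equilibrium. This proves (a).

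### A real eigenvalue

Put $\delta=\mu-z$. As $\delta\downarrow0$,
$$\chi=\delta^m(D+O(\delta)),\qquad (A-zI)^{-1}=\sum_{j=0}^{\ell-1}(-1)^j\delta^{-j-1}(A-\mu I)^jP+O(1).$$
Substituting in (2) gives
$$M=\gamma\,\delta^{\alpha-\ell}\,(W+O(\delta)),\qquad \dot\delta=-\gamma\,\delta^\alpha(1+O(\delta)). \tag{8}$$
If $\ell\ge2$, then $W$ is a nonzero nilpotent matrix. If $\ell=1$, then $W=\frac mnI-P$, which vanishes only when $A=\mu I=0$.

We integrate the second relation in (8).

- If $\alpha<1$, then $\Theta<\infty$ and $\delta^{1-\alpha}\sim\gamma(1-\alpha)(\Theta-t)$. Since $\ell>\alpha$, we have $\|M\|\to\infty$, so $T=\Theta$.
- If $\alpha=1$, then $\Theta=\infty$ and $\delta e^{\gamma t}$ has a positive limit.
- If $\alpha>1$, then $\Theta=\infty$ and $\delta^{1-\alpha}\sim\gamma(\alpha-1)t$.

Inserting these in the first relation proves (b).

By (8), $M$ is bounded exactly when $\ell\le\alpha$. This means either $\ell=1$ and $m\ge n/2$, or $\ell=2$ and $m=n$. The latter is equivalent to $A^2=0$.

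By (2), the eigenvalues of $M$ are
$$\gamma\delta^{\alpha-1}\big(\tfrac mn-1+O(\delta)\big)\ \ (m\text{ of them}),\qquad \gamma\delta^{\alpha-1}\big(\tfrac mn+O(\delta)\big)\ \ (n-m\text{ of them}), \tag{9}$$
with error terms analytic at $\delta=0$. They are bounded when $\alpha\ge1$. Together with (a), this proves (c). ∎

We record a consequence for later use.

**Lemma 4.** Let $A$ be trace-free with a real eigenvalue, and let $Q=\frac1n\operatorname{tr}M^2$.

1. If $m<n/2$, then $Q>0$ and $\dot Q>0$ near $T$.
2. If $m\ge n/2$, then $\int_0^\infty|\dot Q|\,dt<\infty$, so $Q$ has a limit $Q_\infty$. If $m>n/2$, then $Q_\infty=0$. If $m=n/2$, then $Q=\gamma^2/4+O(e^{-\gamma t})$.

*Proof.* The case $A=0$ is trivial. Otherwise (9) gives $Q=\delta^{2\alpha-2}G(\delta)$, where $G$ is analytic at $0$ and $G(0)=\gamma^2\frac mn(1-\frac mn)$. For $\alpha<1$, we have $Q>0$ and $dQ/d\delta<0$ near $0$. For $\alpha\ge1$, $dQ/d\delta$ is absolutely integrable near $0$. Since $\delta$ decreases to $0$, with $\delta=O(e^{-\gamma t})$ when $\alpha=1$, all claims follow. ∎

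## 3. Reduction of (REP) to (RE)

Put $\omega=\sqrt{kc_b/n}$, $\kappa=k\rho_0/n$ and $h=\frac1n\operatorname{tr}A$. Let $N(\tau)$, $0\le\tau<\tau_*$, be the maximal solution of (RE) with data $A^\circ$. From now on $p,q,\delta,\Theta$ and $Q=\frac1n\operatorname{tr}N^2$ refer to this solution, and a prime means $d/d\tau$. The matrices $A$ and $A^\circ$ have the same $m$ and $D$.

**Lemma 5.** Let $v$ be the maximal positive solution, on $[0,\tau_1)\subset[0,\tau_*)$, of
$$v''=Qv+\omega^2v^{-3}-\kappa v^{n-3},\qquad v(0)=1,\quad v'(0)=-h. \tag{10}$$
Then the maximal solution of (REP) is
$$M=v^2N-vv'I,\qquad \rho=\rho_0v^n,\qquad t=\int_0^\tau v^{-2}.$$
In particular $T=\int_0^{\tau_1}v^{-2}\,d\tau$. If $c_b>0$, then $\tau_1=\tau_*$.

*Proof.* Since $d/dt=v^2\,d/d\tau$, we have $\dot\rho=n\rho vv'=-\rho\operatorname{tr}M$ and
$$\dot M+M^2=v^4(N'+N^2)-v^3v''I. \tag{11}$$
By $N'+N^2=QI$ and (10), the right side is $(\kappa v^n-\omega^2)I$, as (REP) requires.

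Conversely, given a solution of (REP), define $v=(\rho/\rho_0)^{1/n}$, $\tau=\int_0^tv^2\,dt$ and $N=v^{-2}M^\circ$. The density equation gives $M=v^2N-vv'I$. The trace-free part of (11) then gives (RE) for $N$, and the trace gives (10). So maximal solutions correspond.

Now let $c_b>0$, and put
$$U(v)=\frac{\omega^2}{2v^2}+\frac{\kappa v^{n-2}}{n-2},\qquad E=\tfrac12v'^2+U(v).$$
Equation (10) gives
$$E'=Qvv'. \tag{12}$$
Hence $H=E+\frac12v^2$ satisfies $H'\le|Q+1|H$. By Gronwall's inequality, $v$, $1/v$ and $v'$ cannot become unbounded before $\tau_*$. Thus $\tau_1=\tau_*$. ∎

## 4. Proofs of Theorems 2 and 3

Cases 1–5 prove Theorem 2. In all of them $\omega>0$ and $T=\int_0^{\tau_*}v^{-2}\,d\tau$.

### Case 1: $m<n/2$

By Theorem 1, $\tau_*<\infty$. To prove $T<\infty$ it is therefore enough to show $\inf v>0$.

By Lemma 4, $Q>0$ and $Q'>0$ on some interval $(\tau_0,\tau_*)$. The function $v$ is real analytic. It is not constant, since otherwise (10) would make $Q$ constant. So its local minima are strict.

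Suppose $v$ has a local minimum at $\sigma\in(\tau_0,\tau_*)$. We claim that $v$ never returns to the value $v(\sigma)$. Otherwise, let $\sigma_1>\sigma$ be the first return, so that $v>v(\sigma)$ on $(\sigma,\sigma_1)$. Integrating (12) by parts gives
$$\tfrac12v'(\sigma_1)^2=E(\sigma_1)-E(\sigma)=-\frac12\int_\sigma^{\sigma_1}Q'\,\big(v^2-v(\sigma)^2\big)\,d\tau<0,$$
which is impossible. Hence $v\ge v(\sigma)$ on $[\sigma,\tau_*)$.

If $v$ has no local minimum in $(\tau_0,\tau_*)$, it is eventually monotone. If it is eventually nondecreasing, we are done. If it is eventually nonincreasing, then eventually $E'\le0$ by (12). So $U(v)$ is bounded, and again $\inf v>0$. Thus $T<\infty$.

In Cases 2–5, Theorem 1 gives $\tau_*=\infty$.

### Case 2: no real eigenvalue

The function $q$ vanishes at every multiple of $\Theta$. Regard $\eta=q/v$ as a function of $t$. Then $\dot\eta=q'v-qv'$, and (6) and (10) give
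$$\ddot\eta+(\omega^2-\kappa v^n)\eta=0.$$
By Sturm comparison, consecutive zeros of $\eta$ are at least $\pi/\omega$ apart. There are infinitely many of them in $[0,T)$, so $T=\infty$.

### Case 3: $m\ge n/2$ and $n\ge5$

Here $Q$ is bounded and $U$ grows faster than $v^2$. So there is a constant $C$ such that
$$\tilde E:=E-\tfrac12Qv^2+C\ \ge\ v^2.$$
By (12), $\tilde E'=-\frac12Q'v^2\le|Q'|\tilde E$. Since $Q'$ is integrable by Lemma 4, $\tilde E$ is bounded. So $v$ is bounded, and $T=\infty$.

### Case 4: $m\ge2$ and $n=4$

Put $\xi(\tau)=v(\tau)\sin(\omega t(\tau))$. Using $t'=v^{-2}$, we find
$$\xi''=(v''-\omega^2v^{-3})\sin\omega t=(Q-\kappa)\xi.$$
Moreover, $T=\infty$ if and only if $\xi$ has infinitely many zeros.

If $\kappa>Q_\infty$, Sturm comparison with a harmonic oscillator gives infinitely many zeros.

If $\kappa\le Q_\infty$, then $m=2$, and Lemma 4 gives $\kappa-Q\le Ce^{-\gamma\tau}<1/(4\tau^2)$ for large $\tau$. The equation $u''+u/(4\tau^2)=0$ has the positive solution $\sqrt\tau$. By Sturm comparison, $\xi$ has finitely many zeros.

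Finally, $\kappa=k\rho_0/4$, and $Q_\infty=D/4$ when $m=2$. So in this case blow-up occurs exactly when $m=2$ and $k\rho_0\le D$.

### An identity for $n=3$

In this subsection we allow $\omega\ge0$. Let the eigenvalues of $A$ be $\mu,\lambda_2,\lambda_3$, and put $a_j=\lambda_j-\mu$. In terms of $\delta$, the characteristic polynomial in (7) is $\chi=\delta(\delta+a_2)(\delta+a_3)$. The positive function
$$y=p+(\mu-h)q=\delta\chi^{-1/3}$$
satisfies $y''=Qy$, $y(0)=1$ and $y'(0)=\mu-h$.

The variable $s=1/\delta$ increases from $0$ to $\infty$ as $\tau$ runs through $[0,\tau_*)$. We have
$$ds=y^{-2}\,d\tau,\qquad y^3=\frac1{(1+a_2s)(1+a_3s)}.$$
Put $f=v/y$. Then $f(0)=1$, $dt=f^{-2}\,ds$ and $df/ds=v'y-vy'$. By (10), $(v'y-vy')'=(\omega^2v^{-3}-\kappa)y$. Integrating,
$$\frac{df}{ds}=-\mu-\kappa\int_0^s\frac{d\sigma}{(1+a_2\sigma)(1+a_3\sigma)}+\omega^2\int_0^\tau yv^{-3}. \tag{13}$$

### Case 5: $m\ge2$ and $n=3$

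This case is contained in [LS, Theorem 3]; we include a short proof. Suppose $T<\infty$.

We first show that $r=1/v$ is bounded. By (10), $\ddot r=-v^2v''\ge-K^2r$ wherever $r\ge1$, where $K^2=\omega^2+\sup|Q|$. Since $\int_0^Tr^{-2}\,dt=\tau_*=\infty$, we have $\liminf_{t\to T}r=0$.

If $r$ were unbounded, the set $\{r>1\}$ would therefore have a component $(t_1,t_2)$ with $T-1/K<t_1<t_2<T$, on which the maximum $R=r(t_0)$ is at least $2$. On this component $\ddot r\ge-K^2R$, so
$$1=r(t_2)\ge R\big(1-\tfrac12K^2(t_2-t_0)^2\big)>R/2\ge1.$$
This contradiction shows that $r$ is bounded.

We may take $a_2=0$ and $a_3\ge0$, so $y\le1$. The last term of (13) is then at most $\omega^2T\sup r$, while the first integral diverges as $s\to\infty$. Hence $df/ds\to-\infty$, which contradicts $f>0$ on $[0,\infty)$. So $T=\infty$, and Theorem 2 is proved. ∎

### Proof of Theorem 3

Now $\omega=0$ and (10) is linear. Formula (13) defines a smooth concave function $f$ on $[0,\infty)$. By Lemma 5, $T=\int f^{-2}\,ds$, taken up to the first zero of $f$, or over $[0,\infty)$ if there is none. Let $L=\lim_{s\to\infty}df/ds$. Then $-L$ is the left side of (3).

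- If $L>0$, then $f\ge1+Ls$, so $T\le1/L$.
- If $L<0$, including $L=-\infty$, then $f$ has a first zero. The integral of $f^{-2}$ diverges there, so $T=\infty$.
- If $L=0$, the integral in (3) is finite, so $a_2a_3\ne0$. Then $0<df/ds=O(1/s)$ and $f=O(\log s)$. Again $T=\infty$. ∎

## 5. How common is global regularity?

The paper [LTW] calls four-dimensional regularity generic because it holds on an open set of spectra. The next result measures that set, and shows that for periodic velocity *fields* it is blow-up that is generic, in every dimension.

**Corollary 6.** The following hold for (RE), and also for (REP) with $c_b>0$, any $\rho_0>0$ and trace-free $A$.

1. The interior of the set of trace-free matrices giving global solutions is exactly the set of those with no real eigenvalue.
2. Let $A=G^\circ$, where $G$ has independent standard normal entries, and let $\pi_n$ be the probability of global existence. Then $\pi_n=0$ for odd $n$, and
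$$\pi_4=\frac98-\frac{11\sqrt2}{16}\approx0.153,\qquad \log\pi_n\sim-\zeta(3/2)\sqrt{\frac n{2\pi}}\quad(n\to\infty,\ n\text{ even}).$$
3. Among smooth divergence-free fields $u_0$ on $\mathbb T^n$, there is a $C^\infty$-open and dense set of fields for which the solution with $A=\nabla u_0(x)$ blows up for all $x$ in some nonempty open set.

*Proof.* Let $\mathcal B$ be the set of trace-free matrices with simple spectrum and at least one real eigenvalue. It is open. Its elements have $m=1<n/2$, so they give blow-up.

Every trace-free matrix with a real eigenvalue lies in the closure of $\mathcal B$. To see this, put it in block triangular form with a $1\times1$ block, perturb the other diagonal block to make the spectrum simple, and take the trace-free part. Having no real eigenvalue is an open condition and gives global existence, so (1) follows.

For (2), the spectrum is almost surely simple, so $\pi_n$ is the probability that $G$ has no real eigenvalue. For even $n$, [K, Lemma 1] states that this probability is
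$$\det\left[\delta_{ij}-\frac{\Gamma(i+j-3/2)}{\sqrt{2\pi\,\Gamma(2i-1)\Gamma(2j-1)}}\right]_{i,j=1}^{n/2},$$
and [K, Theorem 1] gives the stated asymptotics. For $n=4$ the determinant is $(1-\frac1{\sqrt2})(1-\frac3{8\sqrt2})-\frac1{16}$, which is the stated value.

For (3), the condition that $\nabla u_0(x)\in\mathcal B$ for some $x$ is open in $u_0$, and it then holds on an open set of $x$. It remains to prove density. Choose coordinates centred at a maximum of the first component of $u_0$. There $\nabla u_0$ is singular, so $\nabla u_0(0)+S\in\mathcal B$ for arbitrarily small trace-free $S$. Let $\psi$ be a fixed cutoff equal to $1$ near $0$, and define
$$w_i=\frac1n\sum_j\partial_j\Big(\psi\,\big[(Sx)_ix_j-(Sx)_jx_i\big]\Big).$$
This field is divergence-free by antisymmetry, equals $Sx$ near $0$, and tends to $0$ in $C^\infty$ as $S\to0$. So $u_0+w$ is the required perturbation. ∎
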